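\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\Hol}{\operatorname{Hol}}

\title[Rhaly operators for all exponents]
{Rhaly operators between Dirichlet-type and Hardy spaces:
the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\R_F$ be the Rhaly operator whose defining sequence consists of the
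Taylor coefficients of $F\in\Hol(\D)$. We determine, up to constants, its
norm and essential norm between any two analytic Besov spaces
$B^\sigma_{p,u}$ and $B^\tau_{q,v}$, where $0<p,q,u,v\le\infty$. This
includes all pairs $\mathcal D^p_\alpha,\mathcal D^q_\beta$, which Shi
classified for $1<p,q<\infty$. Shi's criteria turn out to hold exactly
when $1/q<1+1/p$ if $\alpha\ge p-2$, and exactly when
$(\alpha+1)/p+1/q\le2$ if $\alpha<p-2$. Elsewhere the $H^q$-norms of the
dyadic blocks of $F$ do not determine boundedness, and we identify the
block norms that do. We also characterize boundedness and compactness of
$\R_F:H^p\to H^q$ for $1/q<1+1/p$, which settles the open case $p=q>2$.
This range is sharp. Beyond it, for $p\le2$, the problem contains that of
estimating the weak type $(p,p)$ norm of an arbitrary convolution
operator on $\Z$. For Ces\`aro-type operators of positive measures we
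obtain moment criteria with no restriction relating $p$ and $q$.
\end{abstract}
\maketitle

\section{Introduction}

Given $F(z)=\sum_{n\ge0}\eta_nz^n\in\Hol(\D)$, the Rhaly operator with
symbol $F$ acts on $\Hol(\D)$ by
\[
 \R_Ff(z)=\sum_{n=0}^\infty\eta_n\Big(\sum_{k=0}^n\widehat f(k)\Big)z^n .
\]
Equivalently, $\R_Ff=F*\frac f{1-z}$, where $*$ is the Hadamard product.
The choice $\eta_n=1/(n+1)$ gives the Ces\`aro operator. The moments
$\mu_n=\int t^n\,d\mu(t)$ of a measure on $[0,1)$ give the Ces\`aro-type
operator $C_\mu$.

For $0<p<\infty$ and $\alpha>-1$, the Dirichlet-type space
$\mathcal D^p_\alpha$ is defined by the condition that $f'$ belong to the
weighted Bergman space $A^p_\alpha$. Since we allow $p\le1$, we work with
smooth dyadic blocks. Fix a nonincreasing $\phi\in C^\infty(\mathbb R)$
with $\phi=1$ on $(-\infty,3/2]$ and $\phi=0$ on $[2,\infty)$, and put
\[
 Q_jf=\sum_{n\ge0}\phi(2^{-j}n)\widehat f(n)z^n\quad(j\ge0),\qquad
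 Q_j=0\quad(j<0),\qquad \Delta_j=Q_j-Q_{j-1}.
\]
For $\sigma\in\mathbb R$ and $0<p,u\le\infty$, the analytic Besov and
Triebel--Lizorkin spaces are given by
\[
 \|f\|_{B^\sigma_{p,u}}=\|(2^{j\sigma}\Delta_jf)\|_{\ell^u(L^p(\T))},
 \qquad
 \|f\|_{\mathcal F^\sigma_{p,u}}
 =\|(2^{j\sigma}\Delta_jf)\|_{L^p(\T;\ell^u)}\quad(p<\infty).
\]
For $0<p<\infty$ one has, with equivalent quasi-norms,
\[
 \mathcal D^p_\alpha=B^{1-(\alpha+1)/p}_{p,p},\qquad
 A^p_\alpha=B^{-(\alpha+1)/p}_{p,p},\qquad H^p=\mathcal F^0_{p,2};
\]
see \cite{Oswald,Pavlovic}. The Bloch space is $B^0_{\infty,\infty}$.

The operators $C_\mu$ were investigated on Hardy and Bergman spaces by
Galanopoulos, Girela and Merch\'an \cite{GGM}, on Hardy spaces by Blasco
\cite{Blasco}, between mixed norm spaces by Blasco and Mas \cite{BM}, and
between Bergman spaces by Pan, Tong and Yang \cite{PTY}. For general
symbols, Galanopoulos and Girela \cite{GG1,GG2} showed that
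$\R_F:H^p\to H^q$ is bounded if and only if $F\in B^{1/p}_{q,\infty}$,
provided that $1<p\le\min\{2,q\}$. They also treated several pairs of
Bergman and Dirichlet-type spaces. Shi \cite{Shi} then classified the
bounded and the compact operators
$\R_F:\mathcal D^p_\alpha\to\mathcal D^q_\beta$ for all $1<p,q<\infty$
and $\alpha,\beta>-1$. That paper surveys the earlier Hilbert space
results and records the case of $H^p$, $p>2$, as open. The parallel
question for the generalized Hilbert operator
$f\mapsto\int_0^1f(t)g'(tz)\,dt$ was studied by Guo and Tang \cite{GT}
and by Norrbo, Pel\'aez and Wu \cite{NPW}, and a characterization for
that operator was given by Ma \cite{Ma}.

Here we remove every restriction on the exponents from Shi's
classification, and we solve the problem on $H^p$. The criteria of
\cite{Shi} do not survive unchanged, and one new quantity is needed. Put
\[
 \zeta_j=\exp(2\pi\ii\,2^{-j-3}),\qquad Z_j=\Z\cap(-2^{j+2},2^{j+2}].
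\]
For fixed $0<p,q\le\infty$, a polynomial $P$ and a vector
$b=(b_k)_{k\in Z_j}$, define
\[
 T_j(b)P(z)=\sum_{k\in Z_j}\frac{b_k}{1+|k|}P(\zeta_j^{-k}z),
 \qquad
 [P]_j=\max_{\|b\|_{\ell^p}\le1}\|T_j(b)P\|_{H^q}.
\]
We shall see that $[P]_j\asymp\|P\|_{H^q}$ whenever $p<\infty$ and
$1/q<1+1/p$.

Throughout, constants in $\lesssim$ and $\asymp$ depend only on the
parameters of the spaces and on fixed cutoff functions. An unbounded
operator has norm $\infty$, and $\|\cdot\|_e$ is the distance to the
compact operators. For a domain with indices $\sigma,p,u$ and a target
with indices $\tau,q,v$, we write
\[
 \delta=\frac1p-\sigma,\qquad
 \frac1r=\Big(\frac1v-\frac1u\Big)_+,\qquad
 \gamma=\Big(1-\frac1u\Big)_+,
\]
\[
 a_j=2^{j\tau}\|\Delta_jF\|_{H^q},\qquad
 H_J=\|(a_j)_{j\ge J}\|_{\ell^v},\qquad
 A_j=2^{j(\tau+\delta)}[\Delta_jF]_j .
\]
For the domain $\mathcal D^p_\alpha$ we have $\delta=(\alpha+2-p)/p$.

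\begin{theorem}\label{thm:main}
Let $0<p,q,u,v\le\infty$, $\sigma,\tau\in\mathbb R$ and $F\in\Hol(\D)$,
and consider $\R_F:B^\sigma_{p,u}\to B^\tau_{q,v}$.
\begin{enumerate}
\item If $\delta<0$, or if $\delta=0$ and $u\le1$, then
$\|\R_F\|\asymp\|(A_j)\|_{\ell^r}+\|F\|_{B^\tau_{q,v}}$.
\item If $\delta=0$ and $u>1$, then
$\|\R_F\|\asymp\|(A_j)\|_{\ell^r}
+\|(2^{k\gamma}H_{2^k-1})_{k\ge0}\|_{\ell^r}$.
\item If $\delta>0$, then $\|\R_F\|\asymp\|(A_j)\|_{\ell^r}$.
\end{enumerate}
If $\R_F$ is bounded, then
\[
 \|\R_F\|_e\asymp
 \begin{cases}
 \limsup_jA_j,&\delta\ne0,\\
 \limsup_jA_j+\limsup_J(J+1)^\gamma H_J,&\delta=0.
 \end{cases}
\]
In particular, a bounded $\R_F$ is compact when $v<u$.
\end{theorem}

The next theorem says exactly when $[\,\cdot\,]_j$ can be dispensed with.

\begin{theorem}\label{thm:range}
Fix the parameters in Theorem~\ref{thm:main}, and put
$\theta=\max\{1,1/q\}-1-1/p$. The following are equivalent.
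\begin{enumerate}
\item The boundedness criterion of Theorem~\ref{thm:main} remains correct
for all $F$ when $[\Delta_jF]_j$ is replaced by $\|\Delta_jF\|_{H^q}$.
\item Whether $\R_F$ is bounded depends only on the sequence
$(\|\Delta_jF\|_{H^q})_{j\ge0}$.
\item Either $\theta<0$; or $\delta<0$ and $\theta+\delta\le0$; or
$\theta=\delta=0$ and $u=\infty$.
\end{enumerate}
\end{theorem}

For Dirichlet-type spaces this reads as follows.

\begin{corollary}\label{cor:dirichlet}
Let $0<p,q<\infty$ and $\alpha,\beta>-1$, and consider
$\R_F:\mathcal D^p_\alpha\to\mathcal D^q_\beta$, so that $u=p$, $v=q$ and
$\tau=1-(\beta+1)/q$.
\begin{enumerate}
\item Let $\alpha<p-2$ and $(\alpha+1)/p+1/q\le2$. Then boundedness and
compactness are both equivalent to $F\in\mathcal D^q_\beta$.
\item Let $\alpha=p-2$ and $1/q<1+1/p$. Then $\R_F$ is bounded if and
only if $(2^{k(1-1/p)}H_{2^k-1})_k\in\ell^r$.
\item Let $\alpha>p-2$, $1/q<1+1/p$ and $s=(\alpha+2)/p-(\beta+1)/q$.
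Then $\R_F$ is bounded if and only if
$(2^{js}\|\Delta_jF\|_{H^q})_j\in\ell^r$.
\end{enumerate}
In \textup{(ii)} and \textup{(iii)}, $\R_F$ is compact if and only if the
sequence in question lies in $\ell^r$ and tends to zero. For all other
$p,q,\alpha,\beta$ there are two symbols whose blocks have the same
$H^q$-norms, exactly one of which gives a bounded operator.
\end{corollary}

For $1<p,q<\infty$ these are the criteria of
\cite[Theorems~1.1--1.3]{Shi}, because smooth and sharp blocks are then
interchangeable. For Hardy spaces, put
\[
 S_N(F)=\sup_{\|x\|_{\ell^p}\le1}
 \Big\|\Big(\sum_{j\ge N}|x_j|^2\,4^{j/p}|\Delta_jF|^2\Big)^{1/2}
 \Big\|_{L^q(\T)}.
\]

\begin{theorem}\label{thm:hardy}
Let $0<p,q<\infty$ and consider $\R_F:H^p\to H^q$.
\begin{enumerate}
\item If $1/q<1+1/p$, then $\|\R_F\|\asymp S_0(F)$, and
$\|\R_F\|_e\asymp\lim_NS_N(F)$ whenever $\R_F$ is bounded.
\item If $p\le\min\{2,q\}$, then
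$S_N(F)=\sup_{j\ge N}2^{j/p}\|\Delta_jF\|_{H^q}$.
\item If $p=q>2$, then
\[
 \|\R_F\|^p\asymp\inf_{(\omega_j)}\ \sup_{j\ge0}\
 2^j\int_\T|\Delta_jF|^p\,\omega_j^{1-p/2},
\]
where the infimum runs over measurable $\omega_j\ge0$ with
$\sum_j\omega_j\le1$ on $\T$, and $0\cdot\infty=0$.
\item If $1/q\ge1+1/p$, then $S_0(F)<\infty$ is necessary for
boundedness but is not sufficient.
\end{enumerate}
\end{theorem}

For $p=q>2$, the conditions in (i) and (iii) are the counterparts of
those found by Ma \cite{Ma} for generalized Hilbert operators, and we
pass from (i) to (iii) by the change of density used there. Ma's proof of
boundedness rests on the controlled variation of the moments
$\int_0^1t^nf(t)\,dt$ over dyadic blocks. The partial sums of
$\sum\widehat f(k)$ admit no comparable bound, so (i) needs a different
argument. Theorem~\ref{thm:TL} extends (i) to Triebel--Lizorkin spaces
and to mixed pairs, such as a Hardy space and a Dirichlet-type space.

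One would like a closed formula for $[\,\cdot\,]_j$ when $1/q\ge1+1/p$.
Our last theorem shows what this would entail. For a finitely supported
sequence $c$ on $\Z$, let
\[
 \|c\|_{w,p}=\sup\big\{\lambda\,\#\{|c\star h|\ge\lambda\}^{1/p}:
 \lambda>0,\ h\text{ finitely supported},\ \|h\|_{\ell^p}\le1\big\},
\]
where $\star$ denotes convolution on $\Z$.

\begin{theorem}\label{thm:weak}
Let $0<p\le2$ and $1/q\ge1+1/p$. Let $(X,Y)$ be $(H^p,H^q)$, or
$(B^\sigma_{p,u},B^\tau_{q,v})$ with $\delta>0$. There are explicit
polynomials $\Phi_j$ such that, for every finitely supported $c$, the
symbols $P_j(z)=\sum_lc_l\Phi_j(\zeta_j^{-32l}z)$ satisfy
\[
 \|\R_{P_j}\|_{X\to Y}\asymp\|c\|_{w,p}\qquad\text{for all }j\ge j_0(c).
\]
The constants do not depend on $c$.
\end{theorem}

To our knowledge, no description of the weak type $(p,p)$ convolution
operators is available for $1\le p<2$. We do not obtain a closed formula
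for general symbols when $1/q\ge1+1/p$. In that range
Theorem~\ref{thm:main} involves one finite-dimensional extremal problem
for each block. For Hardy spaces in that range we have only the necessary
and sufficient condition of Proposition~\ref{prop:model}, which is a
discretization of the problem. For positive measures,
Section~\ref{sec:measures} gives explicit answers in both settings. The
spaces $H^\infty$ and $\mathrm{BMOA}$ are not considered.

As in \cite{Shi}, we split each block of $\R_Ff$ into a multiple of
$\Delta_jF$ and a local term, and we handle the former by discrete Hardy
inequalities. The estimate of the local term in \cite{Shi} uses
Minkowski's inequality and the Riesz projection. We replace it by an
exact quadrature formula, which expresses the local term as
$T_j(b)\Delta_jF$, and we show that every vector $b$ occurs. For Hardy
spaces the rotations in $T_j(b)$ must be controlled for all $j$ at once.
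Rotations by about $2^m$ steps cost less than any positive power of
$2^m$, while the weights $(1+|k|)^{-1}$ gain a fixed power when
$1/q<1+1/p$.

Section~\ref{sec:prelim} contains the tools and the discretization.
Besov spaces are treated in Section~\ref{sec:besov}, and the two sides of
the line $1/q=1+1/p$ in Sections~\ref{sec:below} and~\ref{sec:above}.
Section~\ref{sec:measures} concerns $C_\mu$. The estimate for rotations
is proved in Appendix~\ref{app:shift}.

\section{Preliminaries}\label{sec:prelim}

In this section $X$ is $B^\sigma_{p,u}$ or $\mathcal F^\sigma_{p,u}$, and
$Y$ is $B^\tau_{q,v}$ or $\mathcal F^\tau_{q,v}$. We put $u_X=u$ if $X$
is a Besov space and $u_X=p$ otherwise. For functions $g_j$ on $\T$, let
$\|(g_j)\|_{E_X}$ be the quasi-norm of $(2^{j\sigma}g_j)$ in
$\ell^u(L^p)$ or $L^p(\ell^u)$, respectively. Thus
$\|f\|_X=\|(\Delta_jf)\|_{E_X}$. We define $E_Y$ likewise; its quasi-norm
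raised to the power $\min\{1,q,v\}$ is subadditive. Arc length on $\T$ is
normalized, and we abbreviate $F_j=\Delta_jF$.

\subsection{Maximal inequalities and test polynomials}

For $j\ge1$, the multiplier of $\Delta_j$ vanishes outside
$(\frac34 2^j,2^{j+1})$ and equals one on $[2^j,\frac32 2^j]$. A
polynomial with spectrum in the latter interval therefore has a single
nonzero block. If $\psi$ is smooth and supported in $[-4,4]$, summation
by parts gives, for every $\nu>0$,
\begin{equation}\label{eq:kernel}
 \Big|\sum_{n\in\Z}\psi(2^{-j}n)z^n\Big|
 \lesssim2^j(1+2^j|1-z|)^{-\nu},\qquad z\in\T.
\end{equation}
The constant depends on $\nu$ and on bounds for finitely many derivatives
of $\psi$.

Let $M$ be the Hardy--Littlewood maximal operator, and put
$M_tg=(M|g|^t)^{1/t}$. We use two classical results
\cite[Chapter~3]{ST}. Peetre's inequality states that, for a polynomial
$g$ of degree at most $2^{j+2}$ and any $t>0$,
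\begin{equation}\label{eq:peetre}
 |g(w)|\lesssim(1+2^j|z-w|)^{1/t}M_tg(z),\qquad z,w\in\T.
\end{equation}
The maximal theorem and the Fefferman--Stein inequality give
\begin{equation}\label{eq:FS}
 \|(M_tg_j)\|_{E_X}\lesssim\|(g_j)\|_{E_X},\qquad 0<t<\min\{p,u\}.
\end{equation}
From now on $0<t<\min\{1,p,q,u,v\}$ and $\nu>1+1/t$ are fixed.

Let $I_{j,k}$ be the half-open arc from $\zeta_j^k$ to $\zeta_j^{k+1}$.
By \eqref{eq:peetre}, $\sup_{I_{j,k}}|g|\lesssim\inf_{I_{j,k}}M_tg$.
Hence
\begin{equation}\label{eq:sample}
 \|(g(\zeta_j^k))_{k\in Z_j}\|_{\ell^q}\lesssim2^{j/q}\|g\|_{H^q},
 \qquad\deg g\le2^{j+2}.
\end{equation}
We also have
\begin{equation}\label{eq:sum}
 \sum_{k\in Z_j}|b_k|(1+2^j|z-\zeta_j^k|)^{1-\nu}
 \lesssim M_t\Big(\sum_k|b_k|\one_{I_{j,k}}\Big)(z).
\end{equation}
Indeed, the $t$-th power of the left side is dominated by the convolution
of $\sum_k|b_k|^t\one_{I_{j,k}}$ with $2^j(1+2^j|1-z|)^{(1-\nu)t}$, a
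radially decreasing kernel with bounded integral.

Suppose that $g_i$ is a polynomial of degree at most $2^{i+2}$ and that,
for $i\ge3$, its spectrum lies in $[2^{i-2},2^{i+2}]$. Then
$\Delta_jg_i=0$ for $|i-j|>2$. Otherwise $|\Delta_jg_i|\lesssim M_tg_i$,
by \eqref{eq:kernel} and \eqref{eq:peetre}. Consequently
\begin{equation}\label{eq:synth}
 \Big\|\sum_ig_i\Big\|_X\lesssim\|(g_i)\|_{E_X}.
\end{equation}
If the right side is finite, then $\|g_i\|_\infty$ grows at most
exponentially in $i$, so the series converges in $\Hol(\D)$.

We need two families of test polynomials. Take a smooth $\chi\ge0$ which
is positive exactly on $(1/4,1/2)$. Put $K_0=K_1=K_2=1$. For $i\ge3$, let
$K_i$ be the multiple of $\sum_n\chi(2^{-i}n)z^n$ with $K_i(1)=1$. Then
$|K_i(z)|\lesssim(1+2^i|1-z|)^{-\nu}$ on $\T$, and
$\|K_i\|_{H^q}\asymp2^{-i/q}$ by \eqref{eq:sample}. Comparing spectra, we
see that
\begin{equation}\label{eq:K}
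 \R_{F_j}K_i=F_j\quad(i\le j),\qquad \R_{F_j}K_i=0\quad(i\ge j+3).
\end{equation}
Next take a smooth $\widetilde\chi$ supported in $[1/2,3]$ and equal to
one on $[3/4,2]$. Put $V_0=1+z$ and
$V_i=\sum_n\widetilde\chi(2^{-i}n)z^n$ for $i\ge1$. Then
\begin{equation}\label{eq:V}
 F_j*V_j=F_j,\qquad F_j*V_i=0\quad(|i-j|\ge3).
\end{equation}

\subsection{Sequence spaces and discrete Hardy inequalities}

Two elementary facts are valid for all exponents in $(0,\infty]$.
Convolution with a geometrically decaying sequence is bounded on
$\ell^u$. The norm of a diagonal map $\ell^u\to\ell^v$ is the
$\ell^r$-norm of its diagonal.

Following Frazier and Jawerth \cite{FJ}, for an array $b$ with rows
$b_j=(b_{j,k})_{k\in Z_j}$, $j\ge0$, we put
\[
 \|b\|_{\mathbf X}
 =\Big\|\Big(\sum_k|b_{j,k}|\one_{I_{j,k}}\Big)_j\Big\|_{E_X}.
\]
If $X$ is a Besov space, then
\begin{equation}\label{eq:besovarray}
 \|b\|_{\mathbf X}\asymp
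 \big\|(2^{-j\delta}\|b_j\|_{\ell^p})_j\big\|_{\ell^u}.
\end{equation}
For $m\ge0$, let $b^m$ be the part of $b$ on which
$2^m\le1+|k|<2^{m+1}$. The next lemma is a variant of the trace argument
of \cite{FJ}.

\begin{lemma}\label{lem:ring}
Put $x^m_j=2^{-j\delta}\|b^m_j\|_{\ell^p}$. Then
$\|x^m\|_{\ell^{u_X}}\lesssim\|b\|_{\mathbf X}$, uniformly in $m$.
Moreover, $\|b^0\|_{\mathbf X}\lesssim\|x^0\|_{\ell^{u_X}}$.
\end{lemma}

\begin{proof}
By \eqref{eq:besovarray} we may assume that $X=\mathcal F^\sigma_{p,u}$.
Let $J_{j,k}$ be the middle third of $I_{j,k}$. If
$2^m\le1+|k|<2^{m+1}$, then $|1-z|\asymp2^{m-j}$ on $J_{j,k}$. For fixed
$m$, the overlap of these arcs is therefore bounded by an absolute
constant. Thus
\[
 \sum_j(x^m_j)^p\asymp\sum_{j,k}\int_{J_{j,k}}(2^{j\sigma}|b^m_{j,k}|)^p
 \lesssim\int_\T\sup_{j,k}\big(2^{j\sigma}|b_{j,k}|\one_{I_{j,k}}\big)^p
 \le\|b\|_{\mathbf X}^p.
\]
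For the second claim, integrate over the sets
$I_{l,0}\setminus I_{l+1,0}$ to get
\[
 \|b^0\|_{\mathbf X}^p
 \asymp\sum_l2^{-l}\|(2^{j/p}x^0_j)_{j\le l}\|_{\ell^u}^p
 \lesssim\sum_l\sum_{j\le l}2^{-(l-j)/2}(x_j^0)^p
 \lesssim\|x^0\|_{\ell^p}^p.\qedhere
\]
\end{proof}

Together with \eqref{eq:FS} and \eqref{eq:sum}, the second claim gives
\begin{equation}\label{eq:bumps}
 \big\|\big(y_j(1+2^j|1-z|)^{-\nu}\big)_j\big\|_{E_X}
 \lesssim\|(2^{-j\delta}y_j)\|_{\ell^{u_X}}.
\end{equation}

For a sequence $x$, put $\Sigma_jx=\sum_{i\le j}2^{i\delta}|x_i|$. The
following weighted Hardy inequalities are known. We include the short
proof by blocking; compare \cite{GE}.

\begin{lemma}\label{lem:hardy}
Let $(a_j)$ be any nonnegative sequence, put
$H_J=\|(a_j)_{j\ge J}\|_{\ell^v}$, and let
$C=\sup\{\|(a_j\Sigma_jx)\|_{\ell^v}:\|x\|_{\ell^u}\le1\}$. In the cases
\textup{(i)}, \textup{(ii)} and \textup{(iii)} of
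Theorem~\ref{thm:main}, $C$ is comparable, respectively, to
\[
 H_0,\qquad \|(2^{k\gamma}H_{2^k-1})\|_{\ell^r},\qquad
 \|(2^{j\delta}a_j)\|_{\ell^r}.
\]
\end{lemma}

\begin{proof}
In case (i), $\Sigma_jx\lesssim\|x\|_{\ell^u}$, and $x=(1,0,0,\dots)$
gives the lower bound. In case (iii),
\begin{equation}\label{eq:geom}
 \Sigma_jx=2^{j\delta}y_j,\qquad |x_j|\le y_j,\qquad
 \|y\|_{\ell^u}\lesssim\|x\|_{\ell^u},
\end{equation}
so $C$ is comparable to the norm of a diagonal map.

In case (ii), let $G_k=\{2^k-1,\dots,2^{k+1}-2\}$ and
$c_k=2^{k\gamma}\|a\one_{G_k}\|_{\ell^v}$. For $j\in G_k$, H\"older's
inequality gives
\[
 \Sigma_jx\le2^{k\gamma}\sum_{l\le k}2^{-(k-l)\gamma}
 \|x\one_{G_l}\|_{\ell^u}.
\]
Hence $C\lesssim\|c\|_{\ell^r}$. Conversely, given $y_k\ge0$ for $k\ge1$,
let $x=2^{-(k-1)/u}y_k$ on $G_{k-1}$. Then
$\|x\|_{\ell^u}=\|y\|_{\ell^u}$, and $\Sigma_jx\ge2^{(k-1)\gamma}y_k$ for
$j\in G_k$. Since also $c_0\le C$, we get $\|c\|_{\ell^r}\lesssim C$.
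Finally,
$c_k\le2^{k\gamma}H_{2^k-1}\lesssim\sum_{l\ge k}2^{-(l-k)\gamma/2}c_l$.
\end{proof}

\subsection{The block norms}

Put $1/\varrho=(1/q-1/p)_+$. The norm of the diagonal map
$b\mapsto(b_k/(1+|k|))$ from $\ell^p(Z_j)$ to $\ell^q(Z_j)$ is
\begin{equation}\label{eq:kappa}
 \kappa_j(q)=\Big\|\Big(\frac1{1+|k|}\Big)_{k\in Z_j}\Big\|_{\ell^\varrho}
 \asymp
 \begin{cases}
 1,&1/q<1+1/p,\\ j+1,&1/q=1+1/p,\\ 2^{j(1/q-1/p-1)},&1/q>1+1/p.
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:block}
Let $P$ be a polynomial of degree less than $2^{j+1}$.
\begin{enumerate}
\item $\|P\|_{H^q}\le[P]_j\le\kappa_j(\min\{1,q\})\|P\|_{H^q}$, and
$[z^n]_j=\kappa_j(1)$.
\item $[P]_j\gtrsim2^{-j/q}\kappa_j(q)|P(1)|$.
\item If $|P(z)|\le(1+2^j|1-z|)^{-\nu}$ on $\T$, then
$[P]_j\lesssim2^{-j/q}\kappa_j(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the lower bound in (i), take $b$ supported at $k=0$. The upper bound
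follows from the subadditivity of $\|\cdot\|_{H^q}^{\min\{1,q\}}$. For a
monomial, choose the arguments of the $b_k$ so that all terms have the
same phase.

Part (ii) follows from (i) if $q=\infty$. Otherwise, multiply the $b_k$
by independent random signs $\varepsilon_k$. For each $k$ we have
$|T_j(\varepsilon b)P(\zeta_j^k)|\ge|b_kP(1)|/(1+|k|)$ with probability
at least $1/2$, as one sees by changing the sign $\varepsilon_k$ alone.
By \eqref{eq:sample},
\[
 \E\|T_j(\varepsilon b)P\|_{H^q}^q
 \gtrsim2^{-j}|P(1)|^q\sum_k\Big(\frac{|b_k|}{1+|k|}\Big)^q .
\]
Now maximize over $b$. Part (iii) follows from \eqref{eq:sum} and the
boundedness of $M_t$ on $L^q$.
\end{proof}

\subsection{Discretization of the operator}

\begin{lemma}\label{lem:quadrature}
For every $f\in X$ there is an array $b$ with
$\|b\|_{\mathbf X}\lesssim\|f\|_X$ such that
\begin{equation}\label{eq:identity}
 \Delta_j\R_Ff=(Q_{j-2}f)(1)\,F_j+T_j(b_j)F_j,\qquad j\ge0.
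\end{equation}
Moreover, $x_i=2^{-i\delta}\Delta_if(1)$ satisfies
$\|x\|_{\ell^{u_X}}\lesssim\|f\|_X$.
\end{lemma}

\begin{proof}
Put $h_j=(\Delta_{j-1}+\Delta_j+\Delta_{j+1})f$. The spectrum of
$Q_{j-2}f$ lies below that of $F_j$, and the spectrum of $f-Q_{j+1}f$
lies above it. Therefore
\[
 \Delta_j\R_Ff=\R_{F_j}f=(Q_{j-2}f)(1)F_j+\R_{F_j}h_j .
\]
The function $g_j=(h_j-h_j(1)K_j)/(1-z)$ is a polynomial of degree less
than $2^{j+2}$. By \eqref{eq:K}, $\R_{F_j}h_j=h_j(1)F_j+F_j*g_j$. The sum
of $\zeta_j^{kn}$ over the odd $k\in Z_j$ vanishes for $0<|n|<2^{j+2}$,
and so
\[
 F_j*g_j(z)=2^{-j-2}\sum_{k\in Z_j\text{ odd}}
 g_j(\zeta_j^k)F_j(\zeta_j^{-k}z).
\]
Thus \eqref{eq:identity} holds with $b_{j,0}=h_j(1)$, with
$b_{j,k}=2^{-j-2}(1+|k|)g_j(\zeta_j^k)$ for odd $k$, and with $b_{j,k}=0$
otherwise. For odd $k$ we have $|1-\zeta_j^k|\asymp2^{-j}(1+|k|)$. Hence,
by \eqref{eq:peetre}, for every $k$,
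\[
 |b_{j,k}|\lesssim|h_j(\zeta_j^k)|+|h_j(1)|(1+|k|)^{-\nu}
 \lesssim\inf_{I_{j,k}}M_th_j .
\]
Now \eqref{eq:FS} gives $\|b\|_{\mathbf X}\lesssim\|f\|_X$. The array
$(\Delta_jf(\zeta_j^k))$ obeys the same bound. Applying
Lemma~\ref{lem:ring} to it with $m=0$ proves the last claim.
\end{proof}

For $N\ge0$, write $\|(g_j)\|_N=\|(\one_{j\ge N}\,g_j)\|_{E_Y}$, and set
\begin{gather*}
 \mathsf R_N=\sup_{\|f\|_X\le1}\|(\Delta_j\R_Ff)\|_N,\\
 \mathsf T_N=\sup_{\|x\|_{\ell^{u_X}}\le1}\|((\Sigma_jx)F_j)\|_N,\qquad
 \mathsf L_N=\sup_{\|b\|_{\mathbf X}\le1}\|(T_j(b_j)F_j)\|_N .
\end{gather*}
Note that $\mathsf R_0=\|\R_F\|_{X\to Y}$.

\begin{proposition}\label{prop:model}
For all values of the parameters,
$\mathsf R_N\asymp\mathsf T_N+\mathsf L_N$ uniformly in $N$. If $\R_F$ is
bounded, then $\|\R_F\|_e\lesssim\lim_N\mathsf R_N$, and the reverse
inequality holds when $v<\infty$.
\end{proposition}

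\begin{proof}
The upper bound for $\mathsf R_N$ follows from
Lemma~\ref{lem:quadrature}, since $|(Q_{j-2}f)(1)|\le\Sigma_jx$. For the
lower bounds it suffices to estimate the terms with $j$ in a fixed
residue class $\Lambda\subset\{0,1,2,\dots\}$ modulo $3$.

Given $x$, put $y_i=\Sigma_ix-\Sigma_{i-3}x$, where $\Sigma_ix=0$ for
$i<0$, and let $f=\sum_{i\in\Lambda}y_iK_i$. By \eqref{eq:synth} and
\eqref{eq:bumps}, $\|f\|_X\lesssim\|x\|_{\ell^{u_X}}$. By \eqref{eq:K},
$\Delta_j\R_Ff=(\Sigma_jx)F_j$ for $j\in\Lambda$. Hence
$\mathsf T_N\lesssim\mathsf R_N$.

Given $b$, put $f_i=(1-z)T_i(b_i)V_i$ and $f=\sum_{i\in\Lambda}f_i$. On
$\T$ we have $2^i|1-z|\lesssim(1+|k|)(1+2^i|z-\zeta_i^k|)$, so
\eqref{eq:kernel} gives
\[
 |f_i(z)|\lesssim\sum_k|b_{i,k}|(1+2^i|z-\zeta_i^k|)^{1-\nu}.
\]
By \eqref{eq:FS}, \eqref{eq:sum} and \eqref{eq:synth},
$\|f\|_X\lesssim\|b\|_{\mathbf X}$. Since
$\R_{F_j}f_i=T_i(b_i)(F_j*V_i)$, it follows from \eqref{eq:V} that
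$\Delta_j\R_Ff=T_j(b_j)F_j$ for $j\in\Lambda$. Hence
$\mathsf L_N\lesssim\mathsf R_N$.

The operator $Q_N\R_F$ is bounded and of finite rank, and
$\|\R_F-Q_N\R_F\|\lesssim\mathsf R_{N+1}$ by \eqref{eq:synth} for $Y$.
This bounds the essential norm from above. Let $v<\infty$. Then
$\|(\Delta_jg)\|_N\le\|g\|_Y$ tends to zero for each $g\in Y$, and
therefore uniformly on relatively compact subsets of $Y$. Consequently
$\lim_N\mathsf R_N\lesssim\|\R_F-K\|$ for every compact $K$.
\end{proof}

\section{The case of Besov and Dirichlet-type spaces}\label{sec:besov}

In this section $X=B^\sigma_{p,u}$ and $Y=B^\tau_{q,v}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:besovarray}, the supremum defining $\mathsf L_N$ can be
taken first over the direction of each row and then over the sizes of the
rows. This gives
\[
 \mathsf L_N\asymp\|(A_j)_{j\ge N}\|_{\ell^r}.
\]
The quantity $\mathsf T_N$ is the constant $C$ of Lemma~\ref{lem:hardy}
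for the weights $a_j\one_{j\ge N}$. In case (iii) we have
$\mathsf T_N\lesssim\mathsf L_N$, because $2^{j\delta}a_j\le A_j$. The
three norm estimates now follow from Proposition~\ref{prop:model} with
$N=0$.

Assume that $\R_F$ is bounded. Then
$\lim_N\mathsf L_N\asymp\limsup_jA_j$, both sides being zero if
$r<\infty$. In case (i), $\mathsf T_N\asymp H_N$, which tends to zero if
$v<\infty$. In case (ii),
\[
 \mathsf T_N\asymp\|(2^{k\gamma}H_{\max\{N,2^k-1\}})_k\|_{\ell^r}.
\]
If $r=\infty$, this is comparable to $\sup_{J\ge N}(J+1)^\gamma H_J$. If
$r<\infty$, then $(J+1)^\gamma H_J\to0$, and $\mathsf T_N\to0$ by
dominated convergence. So Proposition~\ref{prop:model} proves the
essential norm formula for $v<\infty$. It also proves the upper bound
when $v=\infty$ and $\delta\ge0$.

Let $v=\infty$ and $\delta<0$. By Lemma~\ref{lem:quadrature}, both
$|\Delta_jf(1)|$ and $\|b_j\|_{\ell^p}$ are $O(2^{j\delta}\|f\|_X)$. Thus
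$f(1)=\sum_j\Delta_jf(1)$ is a bounded functional, and
$|f(1)-(Q_{j-2}f)(1)|\lesssim2^{j\delta}\|f\|_X$. By
\eqref{eq:identity},
\[
 2^{j\tau}\|\Delta_j(\R_Ff-f(1)F)\|_{H^q}\lesssim A_j\|f\|_X .
\]
Since $F=\R_F1\in Y$, the map $f\mapsto f(1)F$ is compact. Applying
$I-Q_N$ and \eqref{eq:synth}, we get $\|\R_F\|_e\lesssim\sup_{j>N}A_j$
for every $N$.

It remains to prove the lower bound for $v=\infty$. Suppose that
$\|g_n\|_X\lesssim1$ and $g_n\to0$ coefficientwise. We claim that
\begin{equation}\label{eq:null}
 \limsup_n\|\R_Fg_n\|_Y\lesssim\|\R_F\|_e .
\end{equation}
Given a compact $K$, pass to a subsequence along which the upper limit is
attained and $Kg_n$ converges. Since $\R_Fg_m\to0$ coefficientwise, each
block of $\R_Fg_m$ tends to zero uniformly. Hence
\[
 \|\R_Fg_n\|_Y\le\liminf_m\|\R_F(g_n-g_m)\|_Y
 \lesssim\|\R_F-K\|+\limsup_m\|Kg_n-Kg_m\|_Y .
\]
Letting $n\to\infty$ proves \eqref{eq:null}.

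Apply this first to $g_j=2^{j\delta}(1-z)T_j(b)V_j$, where $b$ is
extremal for $[F_j]_j$. These functions are bounded in $X$, by the proof
of Proposition~\ref{prop:model}, and $\|\R_Fg_j\|_Y\ge A_j$. If
$\delta=0$, apply it also to $g_J=K_J$ when $u\le1$, and to
$g_J=J^{-1/u}\sum_{J/2\le i\le J}K_i$ when $u>1$. These are bounded in
$X$ by \eqref{eq:synth} and \eqref{eq:bumps}, and \eqref{eq:K} gives
$\|\R_Fg_J\|_Y\ge g_J(1)H_J\gtrsim J^\gamma H_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Put $\kappa_j=\kappa_j(\min\{1,q\})$. This is comparable to $1$, $j+1$ or
$2^{j\theta}$ according as $\theta<0$, $\theta=0$ or $\theta>0$. Since
$\|(2^{j\delta}a_j)\|_{\ell^r}\le\mathsf T_0$, the modified criterion in
(i) is the condition $\mathsf T_0<\infty$.

Assume (iii). By Lemma~\ref{lem:block}, $A_j\le2^{j\delta}\kappa_ja_j$.
In the first alternative, $A_j\lesssim2^{j\delta}a_j$. In the second,
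$A_j\lesssim a_j$ and $r\ge v$. In the third, $A_j\lesssim(j+1)a_j$,
$r=v$ and $\mathsf T_0=\|((j+1)a_j)\|_{\ell^v}$. Each time
$\|(A_j)\|_{\ell^r}\lesssim\mathsf T_0$, so (i) holds. Clearly (i)
implies (ii).

Suppose that (iii) fails, so that $\theta\ge0$. For $j\ge3$ we construct
polynomials $P_j$ and $\widetilde P_j$ with spectrum in
$[2^j,\frac32 2^j]$ such that
\begin{equation}\label{eq:pair}
 \|P_j\|_{H^q}=\|\widetilde P_j\|_{H^q}=1,\qquad
 [P_j]_j\asymp\kappa_j,\qquad[\widetilde P_j]_j\asymp1 .
\end{equation}
By Lemma~\ref{lem:block}, the polynomial
$D_j=z^{2^j}K_j/\|K_j\|_{H^q}$ satisfies $[D_j]_j\asymp\kappa_j(q)$. If
$q>1$, take $P_j=z^{2^j}$ and $\widetilde P_j=D_j$. If $q\le1$, take
$P_j=D_j$, and let $\widetilde P_j$ be the normalization of
\[
 P=z^{2^j}\sum_{0\le n<2^{j-1}}\pm z^n,\qquad
 \|P\|_{H^\infty}\lesssim2^{j/2},
\]
with the Rudin--Shapiro signs \cite{Rudin}. Indeed,
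$\|P\|_{H^q}^q\ge\|P\|_{H^2}^2\|P\|_{H^\infty}^{q-2}\gtrsim2^{jq/2}$. On
the other hand, Parseval's identity on the cyclic group of order
$2^{j+3}$ gives, for $\|b\|_{\ell^p}\le1$,
\[
 \|T_j(b)P\|_{H^q}^2\le\|T_j(b)P\|_{H^2}^2
 \le2^{j+3}\sum_k(1+|k|)^{-2}\lesssim2^j .
\]
This proves \eqref{eq:pair}.

Let $e_j$ be $1$, $(j+1)^\gamma$ or $2^{j\delta}$ according as
$\delta<0$, $\delta=0$ or $\delta>0$. Then $2^{j\delta}\le e_j$ and
$\Sigma_jx\lesssim e_j\|x\|_{\ell^u}$. The failure of (iii) implies that
$2^{j\delta}\kappa_j/e_j\to\infty$. Choose $3\le j_1<j_2<\cdots$ so that
this ratio is at least $4^n$ at $j=j_n$, and put
\[
 F=\sum_n2^{-n-j_n\tau}e_{j_n}^{-1}P_{j_n},\qquad
 \widetilde F=\sum_n2^{-n-j_n\tau}e_{j_n}^{-1}\widetilde P_{j_n}.
\]
Both series have polynomially bounded coefficients, their blocks have the
same $H^q$-norms, and $\mathsf T_0<\infty$ for both. For $F$ we have
$A_{j_n}\gtrsim2^n$, while for $\widetilde F$ we have
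$A_{j_n}\lesssim2^{-n}$. So $\R_F$ is unbounded, $\R_{\widetilde F}$ is
bounded, and (ii) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dirichlet}]
Here $u=p<\infty$, and $\theta<0$ means $1/q<1+1/p$. If $\alpha<p-2$,
then $\theta+\delta\le0$ is equivalent to $(\alpha+1)/p+1/q\le2$; both
hold automatically for $q\ge1$. In that situation $A_j\lesssim a_j$,
which tends to zero if $F\in\mathcal D^q_\beta$. If $\alpha=p-2$, then
$p>1$. Finally, $\tau+\delta=s$. All the assertions now follow from
Theorems~\ref{thm:main} and~\ref{thm:range}.
\end{proof}

\section{The case \texorpdfstring{$1/q<1+1/p$}{1/q < 1 + 1/p}:
Hardy space results}\label{sec:below}

Let $X$ and $Y$ be as in Section~\ref{sec:prelim}. Put $d=\min\{1,q\}$ if
$Y=B^\tau_{q,v}$, and $d=\min\{1,q,v\}$ if $Y=\mathcal F^\tau_{q,v}$. The
following lemma is proved in Appendix~\ref{app:shift}.

\begin{lemma}\label{lem:shift}
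Let $\varepsilon>0$ and $m\ge0$. Suppose that
$\sum_{|k|<2^{m+1}}|\lambda_{j,k}|^d\le1$ for every $j$, and let $G_j$ be
polynomials of degree less than $2^{j+1}$. Then
\[
 \Big\|\Big(\sum_{|k|<2^{m+1}}\lambda_{j,k}G_j(\zeta_j^{-k}\,\cdot)
 \Big)_j\Big\|_{E_Y}
 \lesssim_\varepsilon2^{\varepsilon m}\|(G_j)\|_{E_Y}.
\]
\end{lemma}

\begin{theorem}\label{thm:TL}
If $1/d<1+1/p$, then $\|\R_F\|_{X\to Y}\asymp\mathsf T_0$. If in addition
$v<\infty$ and $\R_F$ is bounded, then
$\|\R_F\|_e\asymp\lim_N\mathsf T_N$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:model}, we have to show that
$\mathsf L_N\lesssim\mathsf T_N$. Put $2\varepsilon=1-(1/d-1/p)_+>0$. Let
$\|b\|_{\mathbf X}\le1$, and let $b^m$ and $x^m$ be as in
Lemma~\ref{lem:ring}. The row $b^m_j$ has at most $2^{m+1}$ nonzero
entries, so H\"older's inequality gives
\[
 \Big\|\Big(\frac{b^m_{j,k}}{1+|k|}\Big)_k\Big\|_{\ell^d}
 \lesssim2^{-2\varepsilon m}\|b^m_j\|_{\ell^p}
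 =2^{-2\varepsilon m}\,2^{j\delta}x^m_j .
\]
Apply Lemma~\ref{lem:shift} with $G_j=\one_{j\ge N}2^{j\delta}x^m_jF_j$.
Since $2^{j\delta}x^m_j\le\Sigma_jx^m$, Lemma~\ref{lem:ring} yields
\[
 \|(T_j(b^m_j)F_j)\|_N
 \lesssim2^{-\varepsilon m}\,\mathsf T_N\|x^m\|_{\ell^{u_X}}
 \lesssim2^{-\varepsilon m}\,\mathsf T_N .
\]
Raise this to the power $\min\{1,q,v\}$ and sum over $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}\textup{(i)--(iii)}]
For $X=H^p$ and $Y=H^q$ we have $\delta=1/p$, $u_X=p$, $v=2$ and
$d=\min\{1,q\}$. By \eqref{eq:geom}, $\mathsf T_N\asymp S_N(F)$ for all
$p$ and $q$. So (i) is a special case of Theorem~\ref{thm:TL}.

In (ii), unit coordinate vectors give the lower bound. For the upper
bound, dominate the $\ell^2$-norm by the $\ell^p$-norm and use the
triangle inequality in $L^{q/p}$.

For (iii) we follow \cite{Ma}, using the converse of Schur's test
\cite{HS}. Let $a=p/2$ and $g_j=4^{j/p}|F_j|^2$, and put
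$Uy=\sum_jy_jg_j$. Then $\|U\|_{\ell^a\to L^a}=S_0(F)^2$, and it suffices
to prove that
\[
 \|U\|^a=\inf_{(\omega_j)}\sup_j\int_\T g_j^a\omega_j^{1-a}.
\]
For $y\ge0$, H\"older's inequality gives
$(Uy)^a\le\sum_jy_j^ag_j^a\omega_j^{1-a}$. This proves ``$\le$''.

Conversely, let $0<\|U\|<\infty$ and $\lambda>\|U\|^{a/(a-1)}$. For
$y\ge0$ put
\[
 (\Theta y)_j=\Big(\int_\T g_j(Uy)^{a-1}\Big)^{1/(a-1)}.
\]
The map $\Theta$ preserves order, and
$\|\Theta y\|_{\ell^a}\le\|U\|^{a/(a-1)}\|y\|_{\ell^a}$ by duality. Take
a strictly positive $y^0\in\ell^a$ and set
$y^{n+1}=y^0+\lambda^{-1}\Theta y^n$. This sequence increases and is
bounded in $\ell^a$. Its limit $y$ is strictly positive and satisfies
$\Theta y\le\lambda y$. For $\omega_j=y_jg_j/Uy$ we obtain
\[
 \int_\T g_j^a\omega_j^{1-a}=y_j^{1-a}(\Theta y)_j^{a-1}\le\lambda^{a-1}.
\]
Letting $\lambda$ decrease to $\|U\|^{a/(a-1)}$ proves ``$\ge$''.
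\end{proof}

Between Dirichlet-type spaces, $q<p$ makes every bounded $\R_F$ compact.
Between Hardy spaces the threshold is different.

\begin{corollary}
Let $0<p,q<\infty$ and $1/q<1+1/p$. Every bounded $\R_F:H^p\to H^q$ is
compact if and only if $p>\max\{2,q\}$.
\end{corollary}

\begin{proof}
Let $p>s=\max\{2,q\}$, and suppose that $S_N(F)>\varepsilon>0$ for all
$N$. For every $n$ there are then $n$ disjointly supported vectors in the
unit ball of $\ell^p$ whose square functions $G_1,\dots,G_n$ have
$L^q$-norm greater than $\varepsilon$. By the reverse Minkowski
inequality in $L^{q/s}$,
\[
 n^{1/p}S_0(F)\ge\Big\|\Big(\sum_lG_l^2\Big)^{1/2}\Big\|_{L^q}
 \ge\Big\|\Big(\sum_lG_l^s\Big)^{1/s}\Big\|_{L^q}\ge\varepsilon n^{1/s}.
\]
Hence $S_0(F)=\infty$.

If $p\le2$, then $F=\sum_{j\ge1}2^{-j/p}z^{2^j}$ has $S_N(F)=1$ for all
$N$. If $p\le q$, then $F=\sum_{j\ge3}2^{j(1/q-1/p)}z^{2^j}K_j$ has
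$S_N(F)\asymp1$, by \eqref{eq:bumps} for the space $H^q$. In both cases
$\R_F$ is bounded and not compact.
\end{proof}

\section{The case \texorpdfstring{$1/q\ge1+1/p$}{1/q >= 1 + 1/p}}
\label{sec:above}

In this section $p<\infty$, so that $q<1$, $\varrho\le1$ and
$\kappa_j=\kappa_j(q)\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:hardy}\textup{(iv)}]
By Proposition~\ref{prop:model},
$S_0(F)\asymp\mathsf T_0\lesssim\|\R_F\|$. Arrays with a single nonzero
row give $2^{j/p}[F_j]_j\lesssim\mathsf L_0\lesssim\|\R_F\|$. Take $P_j$
from \eqref{eq:pair}, choose $3\le j_1<j_2<\cdots$ with
$\kappa_{j_n}\ge4^n$, and let $F=\sum_n2^{-n-j_n/p}P_{j_n}$. Then
$S_0(F)^q\le\sum_n2^{-nq}<\infty$, but
$2^{j_n/p}[F_{j_n}]_{j_n}\gtrsim2^n$.
\end{proof}

The next lemma is a discrete form of Stein's argument with random
translations \cite{Stein}.

\begin{lemma}\label{lem:stein}
Let $q<p\le2$, and let $c$ be finitely supported. For every sufficiently
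large $m$ there is a sequence $g$ such that $g$ and $c\star g$ are
supported in $[0,2^m)$, $\|g\|_{\ell^p}=1$, and
$\|c\star g\|_{\ell^q}\gtrsim2^{m/\varrho}\|c\|_{w,p}$.
\end{lemma}

\begin{proof}
Assume $c\ne0$. Choose a finitely supported $h$ with
$\|h\|_{\ell^p}\le1$, and $\lambda>0$, such that
$\Omega=\{|c\star h|\ge\lambda\}$ satisfies
$\lambda(\#\Omega)^{1/p}\ge\frac12\|c\|_{w,p}$. Let $L=2^m$ be so large
that $h$ and $c\star h$ are supported in $[-L/8,L/8]$. Let $\xi_i$,
$L/4\le i<3L/4$, be independent symmetric random variables with values in
$\{0,\pm1\}$ and $\mathbb P(\xi_i\ne0)=1/\#\Omega$. Put $g=\xi\star h$.
The support conditions hold. Since $p\le2$, averaging first over the
signs gives $\E|g(x)|^p\le\sum_i\E|\xi_i|^p|h(x-i)|^p$. Hence
$\E\|g\|_{\ell^p}^p\le L/\#\Omega$.

Let $3L/8\le x<5L/8$. With probability at least $1-1/e$, some $\xi_i$
with $x-i\in\Omega$ is nonzero. Given this event, symmetry shows that
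$|c\star g(x)|\ge\lambda$ with probability at least $1/2$. Let $D$ be the
largest value of $\|c\star g\|_{\ell^q}/\|g\|_{\ell^p}$ over the nonzero
realizations of $g$. Then
\[
 L\lambda^q\lesssim\E\|c\star g\|_{\ell^q}^q
 \le D^q\,\E\|g\|_{\ell^p}^q\le D^q(L/\#\Omega)^{q/p}.
\]
Thus $D\gtrsim L^{1/\varrho}\|c\|_{w,p}$, and we normalize a maximizing
realization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $j$ be large, and put $n=2^{j-2}$,
$\omega=\zeta_j^{32}=e^{2\pi\ii/n}$ and $\Gamma=\Z\cap(-n/2,n/2]$. Fix a
smooth $\psi$ supported in $[0,2]$ with $\psi(y)+\psi(y+1)=1$ on $[0,1]$,
and set
\[
 \Phi(z)=\frac{z^{2^j}}n\sum_k\psi(k/n)z^k,\qquad
 P(z)=\sum_lc_l\Phi(\omega^{-l}z).
\]
Then $\Phi(\omega^l)$ equals $1$ if $n$ divides $l$ and $0$ otherwise,
and $|\Phi(z)|\lesssim(1+2^j|1-z|)^{-\nu}$ on $\T$. The spectrum of $P$
lies in $[2^j,\frac32 2^j]$, so $P$ has a single block. As $\delta>0$,
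Proposition~\ref{prop:model} gives
$\|\R_P\|\asymp2^{j(\tau+\delta)}[P]_j$. We shall prove that
\begin{equation}\label{eq:weak}
 [P]_j\asymp2^{-j/q}\kappa_j\|c\|_{w,p},\qquad j\ge j_0(c).
\end{equation}
The theorem then follows with
$\Phi_j=2^{j(1/q-\tau-\delta)}\kappa_j^{-1}\Phi$.

For the lower bound, let $g_m$, $m\ge m_0$, be given by
Lemma~\ref{lem:stein}. For $\|y\|_{\ell^p}\le1$, put
\[
 h=\sum_{m=m_0}^{j-4}y_m2^{-m}g_m(\cdot-2^m).
\]
The $m$-th term and its convolution with $c$ are supported in
$[2^m,2^{m+1})\subset\Gamma$. Define $b_{32i}=(1+32|i|)h_i$ for
$i\in\Gamma$, and $b_k=0$ for all other $k$. Then
$\|b\|_{\ell^p}\lesssim1$, and $T_j(b)P(\omega^i)=(c\star h)_i$ for
$i\in\Gamma$. By \eqref{eq:sample},
\[
 2^{j/q}[P]_j\gtrsim\|c\star h\|_{\ell^q}
 \gtrsim\|c\|_{w,p}\,
 \big\|(y_m2^{m(1/\varrho-1)})_{m_0\le m\le j-4}\big\|_{\ell^q}.
\]
The supremum of the last norm over $y$ is
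$(\sum_{m=m_0}^{j-4}2^{m(1-\varrho)})^{1/\varrho}$. Since $\varrho\le1$,
this is comparable to $\kappa_j$ for large $j$.

For the upper bound, let $\|b\|_{\ell^p}\le1$ and $\Psi=T_j(b)\Phi$. Then
$T_j(b)P(z)=\sum_lc_l\Psi(\omega^{-l}z)$. For $|\vartheta|\le\pi/n$, put
$h^\vartheta_i=\Psi(e^{\ii\vartheta}\omega^i)\one_\Gamma(i)$. Since
$1+|i|\lesssim(1+|k|)(1+2^j|\omega^i-\zeta_j^k|)$ for $i\in\Gamma$, we
have
\[
 (1+|i|)|h^\vartheta_i|
 \lesssim\sum_k|b_k|(1+2^j|\omega^i-\zeta_j^k|)^{1-\nu}.
\]
Young's inequality, or the $p$-triangle inequality if $p<1$, now gives
$\|((1+|i|)h_i^\vartheta)\|_{\ell^p}\lesssim1$. The sequence
$i\mapsto T_j(b)P(e^{\ii\vartheta}\omega^i)$ is the $n$-periodization of
$c\star h^\vartheta$. As $q<1$, integration in $\vartheta$ yields
\[
 \|T_j(b)P\|_{H^q}^q
 \le\frac1n\sup_\vartheta\|c\star h^\vartheta\|_{\ell^q}^q .
\]
Suppose that $c$ is supported in $[-L,L]$. Split $h^\vartheta$ into the
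pieces $h^{\vartheta,m}$ on which $2^m\le1+|i|<2^{m+1}$, where
$0\le m\le j$. Then $\|h^{\vartheta,m}\|_{\ell^p}=2^{-m}y_m$ with
$\|y\|_{\ell^p}\lesssim1$. The sequence $c\star h^{\vartheta,m}$ has
$O(2^m+L)$ nonzero terms, and the $k$-th largest has modulus at most
$k^{-1/p}\|c\|_{w,p}2^{-m}y_m$. Summing, and then using H\"older's
inequality, we get
\[
 \|c\star h^\vartheta\|_{\ell^q}^q
 \lesssim\|c\|_{w,p}^q\sum_{m=0}^j(2^m+L)^{q/\varrho}2^{-mq}y_m^q
 \lesssim\|c\|_{w,p}^q(\kappa_j^\varrho+L)^{q/\varrho}.
\]
Since $\kappa_j^\varrho\ge L$ for large $j$, this proves \eqref{eq:weak}.
\end{proof}

\section{Ces\`aro-type operators of positive measures}
\label{sec:measures}

For moment sequences the block norms can be evaluated for all exponents.
The factor $\kappa_j(q)$ of \eqref{eq:kappa} accounts for the change at
$1/q=1+1/p$. The following result extends the moment criteria of
\cite[Corollary~7.1]{Shi}; see \cite{Blasco,BM,GGM,PTY} for other earlier
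cases.

\begin{corollary}
Let $\mu$ be a finite positive Borel measure on $[0,1)$.
\begin{enumerate}
\item For all $0<p,q,u,v\le\infty$ and $\sigma,\tau\in\mathbb R$,
boundedness and compactness of $C_\mu:B^\sigma_{p,u}\to B^\tau_{q,v}$ are
characterized by the conditions of Theorem~\ref{thm:main}, with
$\|F\|_{B^\tau_{q,v}}$ read as $H_0$ and with $a_j$ and $A_j$ replaced,
respectively, by
\[
 2^{j(\tau+1-1/q)}\mu_{2^j}\qquad\text{and}\qquad
 2^{j(\tau+\delta+1-1/q)}\kappa_j(q)\,\mu_{2^j}.
\]
\item For all $0<p,q<\infty$, the operator $C_\mu:H^p\to H^q$ is bounded
if and only if the sequence $c_j=2^{j(1+1/p-1/q)}\mu_{2^j}$ belongs to
$\ell^\varrho$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $F=\sum_n\mu_nz^n$, and put $\varphi(x)=\int s^x\,d\mu(s)$ for $x>0$.
Since $|\log s|^ls^{x/2}\lesssim_lx^{-l}$ on $(0,1)$, we have
$|\varphi^{(l)}(x)|\lesssim_lx^{-l}\varphi(x/2)$. For $j\ge2$,
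\eqref{eq:kernel} and the monotonicity of the moments therefore give
\begin{equation}\label{eq:moment}
 |F_j(z)|\lesssim2^j\mu_{2^{j-2}}(1+2^j|1-z|)^{-\nu}\quad(z\in\T),
 \qquad F_j(1)\gtrsim2^j\mu_{2^{j+1}}.
\end{equation}
By \eqref{eq:sample} and Lemma~\ref{lem:block}, both $\|F_j\|_{H^q}$ and
$[F_j]_j/\kappa_j(q)$ lie between constant multiples of
$2^{j(1-1/q)}\mu_{2^{j+1}}$ and $2^{j(1-1/q)}\mu_{2^{j-2}}$. The
conditions of Theorem~\ref{thm:main} are unaffected by a bounded shift of
the index or by finitely many terms. This proves (i).

For (ii), the coefficients of $F_j$ are nonnegative, so
$|F_j(e^{\ii\vartheta})|\ge F_j(1)\cos1$ on the disjoint arcs
$2^{-j-2}<\vartheta\le2^{-j-1}$. Hence
$\|C_\mu\|\gtrsim S_0(F)\gtrsim\|(c_j)_{j\ge3}\|_{\ell^\varrho}$.

Conversely, let $(c_j)\in\ell^\varrho$. If $p\le q$, then
\eqref{eq:moment} and \eqref{eq:bumps} for $H^q$ give $S_0(F)<\infty$,
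and Theorem~\ref{thm:hardy}(i) applies. If $q<p$, we use the formula
$C_\mu f(z)=\int f(sz)(1-sz)^{-1}d\mu(s)$. Write $f^+$ for the radial
maximal function. Then
\[
 (C_\mu f)^+(e^{\ii\vartheta})\lesssim f^+(e^{\ii\vartheta})W(\vartheta),
 \qquad W(\vartheta)=\int\frac{d\mu(s)}{1-s+|\vartheta|},
 \quad|\vartheta|\le\pi.
\]
For $|\vartheta|\asymp2^{-l}$ we have
$W(\vartheta)\lesssim\mu_0+\sum_{i\le l}2^i\mu_{2^i}
=\mu_0+\sum_{i\le l}2^{i/\varrho}c_i$. So $W\in L^\varrho$, and
H\"older's inequality together with
$\|f^+\|_{L^p}\lesssim\|f\|_{H^p}$ completes the proof.
\end{proof}

\appendix
\section{Estimates for shifted averages}\label{app:shift}

Lemma~\ref{lem:shift} is a version of the known logarithmic bounds for
shifted maximal functions; see Muscalu \cite[Theorem~5.1]{Muscalu}. We
need averages of shifts that vary with $j$, so we give a proof.

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
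If $Y$ is a Besov space, the claim follows from the subadditivity of
$\|\cdot\|_{L^q}^d$. Let $Y=\mathcal F^\tau_{q,v}$. Denote by $\E_j$ the
operator of averaging over the arcs $I_{j,k}$, $k\in Z_j$. These
partitions are nested, and $\E_j$ commutes with rotation by $\zeta_j$.
Consider operators of the form
\[
 U_jg=\sum_{|k|<2^{m+1}}\pi_{j,k}(\E_jg)(\zeta_j^{-k}\,\cdot),\qquad
 \pi_{j,k}\ge0,\quad\sum_k\pi_{j,k}\le1 .
\]
They are positive contractions on $L^e$ for $1\le e\le\infty$, and their
adjoints have the same form.

We first show that, for $1<e\le\infty$ and $w\ge0$,
\begin{equation}\label{eq:max}
 \|\sup_jU_jw\|_{L^e}\lesssim_e(m+1)\|w\|_{L^e}.
\end{equation}
The case $e=\infty$ is trivial. Otherwise put
$w_j=\max_{0\le i\le j}\E_iw$, with $w_j=0$ for $j<0$, and let
$w^*=\sup_jw_j$. Then $w^*\le Mw$ and
\[
 U_jw\le U_j(w_j-w_{j-m-1})+U_jw_{j-m-1}.
\]
The function $w_{j-m-1}$ is constant on the arcs of generation $j-m-1$,
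and the rotations in $U_j$ move points by less than the length of such an
arc. Hence $U_jw_{j-m-1}\lesssim Mw^*$. The differences $w_j-w_{j-m-1}$
lie between $0$ and $w^*$, and their sum is at most $(m+1)w^*$. Therefore
\[
 \|\sup_jU_j(w_j-w_{j-m-1})\|_{L^e}^e
 \le\sum_j\|w_j-w_{j-m-1}\|_{L^e}^e\le(m+1)\|w^*\|_{L^e}^e .
\]
The maximal theorem now gives \eqref{eq:max}.

Next, for $1<a<\infty$ and $1\le c\le\infty$,
\begin{equation}\label{eq:vector}
 \|(U_jg_j)\|_{L^a(\ell^c)}\lesssim_{a,c}(m+1)\|(g_j)\|_{L^a(\ell^c)}.
\end{equation}
If $c\le a$, Jensen's inequality gives, for $w\ge0$,
\[
 \int_\T w\sum_j|U_jg_j|^c\le\int_\T\big(\sup_jU_j^*w\big)\sum_j|g_j|^c ,
\]
and we apply \eqref{eq:max} with $e$ conjugate to $a/c$. The case $c>a$
follows by duality.

Finally, let $0<s<d$ and
$G_j^\#=2^{j\tau}\sum_k(\sup_{I_{j,k}}|G_j|)\one_{I_{j,k}}$. By
\eqref{eq:peetre} and \eqref{eq:FS},
$\|(G_j^\#)\|_{L^q(\ell^v)}\lesssim\|(G_j)\|_{E_Y}$. H\"older's
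inequality gives $\sum_k|\lambda_{j,k}|^s\le B$, where
$B=2^{(m+2)(1-s/d)}$. Take $\pi_{j,k}=|\lambda_{j,k}|^s/B$. Since $s<1$,
\[
 \Big|2^{j\tau}\sum_k\lambda_{j,k}G_j(\zeta_j^{-k}\,\cdot)\Big|^s
 \le B\,U_j\big((G_j^\#)^s\big).
\]
Applying \eqref{eq:vector} with $a=q/s$ and $c=v/s$, we obtain the
required inequality with constant $C_s(m+1)^{1/s}2^{m(1/s-1/d)}$. It
remains to choose $s$ so that $1/s-1/d<\varepsilon$.
\end{proof}

\end{document}
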